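# Identification and Minimax Estimation of Survival Curves under Dependent Censoring: An Instrumented Difference-in-Differences Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Patients often leave observation for reasons related to their unmeasured health, and the survival curve is then not identified. Existing copula methods take the copula to be known or parametric, or require continuously varying covariates. We show that a binary instrument for censoring suffices when the copula is Archimedean, with the generator and both margins left unspecified. The instrument may act directly on the event hazard if it is observed in two periods and its direct effect is the same in both. An instrumented difference-in-differences (iDID) contrast of log event densities removes this effect and leaves a linear equation for the generator. For almost every design we give a necessary and sufficient condition for identification, apart from one boundary value of the smoothness. The condition combines a higher-order form of trend relevance with an explicit smoothness threshold $\kappa$. At smoothness $\alpha>\kappa$, we prove that the minimax rate is $n^{-(\alpha-\kappa)/(2\alpha+1)+o(1)}$ and attain it by a convex program. Finally, we show that three values of a regressor identify the mixed proportional hazards model with a time-varying coefficient.

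## 1 Introduction

Most methods for time-to-event data assume that censoring is independent of the event given recorded covariates. This includes doubly robust estimators based on machine learning (Westling et al., 2024). The assumption is doubtful when frail patients are more likely both to drop out and to fail. It also cannot be checked, since every observed law is compatible with independence (Tsiatis, 1975). Without further structure, only wide bounds on the survival curve are available (Peterson, 1976).

A large literature restores identification by modeling the dependence. Zheng and Klein (1995) and Rivest and Wells (2001) take the copula as known. Czado and Van Keilegom (2023) and Deresa and Van Keilegom (2024) estimate a parametric copula under parametric or Cox models for the margins. Heckman and Honoré (1989) and Abbring and van den Berg (2003) allow general dependence, but need proportional covariate effects and continuously varying covariates. With discrete covariates, Honoré and Lleras-Muney (2006) obtain bounds, and Wang et al. (2015) obtain identification within particular frailty families. The closest result is that of Hiabu, Lo and Wilke (2025). They leave the margins unspecified and recover a parametric Archimedean copula by differentiating in continuous covariates that are excluded from one of the risks. To our knowledge, it has remained open whether the generator and both margins can all be left unspecified when only discrete design variables are available. No optimal rate of estimation appears to be known for such a model.

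Our starting point is the iDID design of Ye et al. (2023), which Kundu et al. (2026) extend to recurrent and terminal events. Their key device is the weight $(2Z-1)(2L-1)$, where $Z$ is an instrument and $L$ a period. This weight cancels any direct effect of the instrument that is stable across periods. Kundu et al. use it against confounding of a treatment and assume that censoring is non-informative. We apply it to censoring itself, on the log-hazard scale, where it yields a functional equation. Solving a two-term equation by iterating toward a fixed point is an established technique (Elbers and Ridder, 1982; Guerre, Perrigne and Vuong, 2009; D'Haultfœuille and Février, 2015; Torgovitsky, 2015). The iDID equation has four terms, and its iteration can amplify errors. The size of this amplification governs both identification and the rate.

This paper makes four contributions. First, we characterize when a valid binary instrument identifies the generator and the survival curve. Second, we allow a direct effect of the instrument and determine when the iDID contrast identifies them. Ordinary trend relevance turns out to be necessary but not sufficient. Third, we construct an estimator and prove a lower bound with the same exponent for almost every design. Finally, we apply the results to frailty models with time-varying coefficients. McCall (1996) showed that a two-valued regressor does not identify such a model and that an unbounded one does. We show that three values suffice when the frailty has finite moments.

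## 2 Notation and Framework

The population is divided into finitely many cells $c\in\mathcal C$. In the iDID design, $c=(Z,L)\in\{0,1\}^2$. For example, $Z$ may indicate a health plan that changes its re-enrollment rules in period $L=1$.

Let $T$ be the event time, $C$ the censoring time and $\tau$ a fixed horizon. We observe $\min(T,C,\tau)$ and, if follow-up ends by $\tau$, which of the two times ended it. The observed law in cell $c$ is determined by

$$G_c(t)=P_c(T\wedge C\le t),\qquad F_c(t)=P_c(T\le t,\ T\le C),\qquad 0\le t\le\tau .$$

We write $f_c=F_c'$ and $\bar x=\max_cG_c(\tau)$. The target is $S_c(t)=P_c(T>t)$.

Let $\mathcal G$ be the set of continuous nondecreasing functions $g$ on $[0,1)$ with $g(0)=0$. For $g\in\mathcal G$, define

$$\Psi(x)=\int_0^xe^{g(y)}\,dy,\qquad \varphi(v)=1-\Psi^{-1}(v),$$

with $\varphi(v)=0$ for $v\ge\Psi(1-)$. Then $\varphi$ is convex and nonincreasing, so it generates a bivariate Archimedean copula (Nelsen, 2006, Theorem 4.1.4). Up to a rescaling of its argument, every generator that is continuously differentiable where positive and has finite slope at zero arises in this way. Independence corresponds to $g(x)=-\log(1-x)$, and the Clayton family to multiples of this function.

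For $\alpha\ge1$, put $\ell=\lceil\alpha\rceil-1$. The Hölder norm $\|v\|_\alpha$ is the largest supremum norm of the derivatives of $v$ of orders $0,\dots,\ell$, plus the $(\alpha-\ell)$-Hölder constant of $v^{(\ell)}$. The corresponding space is $C^\alpha$. A quantity is *identified* in a class if all specifications in that class with the same observed law give it the same value.

## 3 Methodology

### 3.1 Identification Assumptions

**Assumption 1 (Common Archimedean dependence).** There is $g\in\mathcal G$ such that, in every cell,

$$P_c(T>t,\ C>s)=\varphi\{\Lambda_c(t)+\Gamma_c(s)\},\qquad s,t\in[0,\tau].$$

Here $\Lambda_c(t)=\int_0^t\lambda_c$ and $\Gamma_c(t)=\int_0^t\gamma_c$, with $\lambda_c>0$ and $\gamma_c\ge0$ continuous. Moreover, $\bar x<1$.

The leading example is an unmeasured frailty $V>0$ with mean one and the same law in every cell. If $T$ and $C$ are independent given $V$, with hazards $V\lambda_c$ and $V\gamma_c$, then $\varphi(v)=\mathbb E e^{-vV}$. Assumption 1 also allows negative dependence.

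**Assumption 2 (No interaction).** For known nonzero weights $\sigma_c$ with $\sum_c\sigma_c=0$,

$$\sum_c\sigma_c\log\lambda_c(t)=0,\qquad 0\le t\le\tau .$$

With two cells and $\sigma=2Z-1$, this says that $Z$ does not change the law of $T$, so $Z$ is a valid instrument. With four cells and $\sigma=(2Z-1)(2L-1)$, it says that $\lambda_{zl}(t)=\lambda_{00}(t)a(t)^zb(t)^l$ for arbitrary positive functions $a$ and $b$. The instrument and the period may then both affect the event hazard, in ways that vary with $t$. The censoring hazards are unrestricted in both designs.

**Assumption 3 (Leading cell).** Let $k_c=G_c'(0)$. There is a cell $*$ such that $k_*>k_c$ and $G_*(t)>G_c(t)$ for all $c\ne*$ and $0<t\le\tau$.

Assumption 3 concerns only the observed law. Under it, we rescale the weights so that $\sigma_*=1$ and put $\rho_c=k_c/k_*$. The *relevance function* $R$ and the *threshold* $\kappa$ are defined by

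$$R(s)=\sum_c\sigma_c\rho_c^{\,s}\quad(s\in\mathbb C),\qquad\qquad \sum_{c\ne*}|\sigma_c|\,\rho_c^{\,\kappa}=1. \tag{1}$$

Since $\sum_{c\ne*}|\sigma_c|\ge1$, the second equation has a unique solution $\kappa\ge0$. It is zero for a valid binary instrument and positive for the iDID design.

**Assumption 4 (Trend relevance of every order).** $R(j)\ne0$ for every positive integer $j$.

In the iDID design, $R(1)\ne0$ means that the difference-in-differences of the initial exit rates is nonzero. This is the analogue of the trend relevance condition in Kundu et al. (2026). By Lemma 2 below, only the integers $j\le\kappa$ need to be checked.

**Remark 1.** Some restriction on the copula is unavoidable. Replace $\varphi(x+y)$ in Assumption 1 by an arbitrary common survival function $H(x,y)$, and suppose that all $\gamma_c>0$. The observed law depends on $H$ only near the curves $t\mapsto(\Lambda_c(t),\Gamma_c(t))$. Add to $H=e^{-x-y}$ a small smooth bump supported near $(\Lambda_c(t_0),0)$, where $t_0>0$, and away from these curves. The result is again a survival function. It gives the same observed law and a different $S_c(t_0)$.

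### 3.2 Identification with a Valid Instrument

We first express the model in observable terms. The second formula below is the copula-graphic formula of Rivest and Wells (2001).

**Lemma 1.** *Under Assumption 1,*

$$f_c=\lambda_ce^{-g(G_c)},\qquad S_c(t)=1-\Psi^{-1}\Big(\int_0^te^{g(G_c)}\,dF_c\Big). \tag{2}$$

*For any $\tilde g\in\mathcal G$, the hazards $\tilde\lambda_c=f_ce^{\tilde g(G_c)}$ and $\tilde\gamma_c=(G_c'-f_c)e^{\tilde g(G_c)}$ give the same observed law. Assumption 2 is equivalent to*

$$\sum_c\sigma_c\,g\{G_c(t)\}=-\sum_c\sigma_c\log f_c(t),\qquad 0\le t\le\tau. \tag{3}$$

The proof is in Supplementary Section S1. The contrast has removed all the hazards, and $g$ is the only unknown in (3).

**Theorem 1.** *Let $\mathcal C=\{0,1\}$ and $\sigma=(-1,1)$. Consider the specifications that satisfy Assumptions 1 and 2 with $g$ continuously differentiable on $[0,\bar x]$.*

*(i) If $\{t:G_0(t)=G_1(t)\}$ contains no interval, then $g$ on $[0,\bar x]$ and the survival curve on $[0,\tau]$ are identified.*

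*(ii) If this set contains an interval, $g'>0$ on $[0,\bar x]$ and $\gamma_0>0$, then the survival curve is not identified.*

The proof is in Supplementary Section S2. When $G_1>G_0$ on $(0,\tau]$, telescoping (3) gives the explicit solution

$$g(x)=\sum_{i\ge0}\log\frac{f_0(t_i)}{f_1(t_i)},\qquad t_0=G_1^{-1}(x),\quad t_{i+1}=G_1^{-1}\{G_0(t_i)\}.$$

### 3.3 Instrumented Difference-in-Differences Identification

We now allow general weights, including the iDID weights.

**Theorem 2.** *Let $\alpha\ge1$ and $\alpha>\kappa$. Under Assumptions 1–4, the function $g$ on $[0,\bar x]$ and all of $\lambda_c,\gamma_c,S_c$ on $[0,\tau]$ are identified among the specifications with $g\in C^\alpha[0,\bar x]$.*

For frailty models, the conditions on the observed law are needed only at time zero.

**Corollary 1.** *Suppose that Assumptions 1, 2 and 4 hold and that $k_c$ has a unique maximum. Let $r>\kappa$ be an integer. Among the frailty models with $\mathbb EV=1$ and $\mathbb EV^{r+1}<\infty$, the law of $V$ and all of $\lambda_c,\gamma_c,S_c$ on $[0,\tau]$ are identified.*

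Both proofs are in Supplementary Section S3. The converse depends on the complex zeros of $R$. We call the design *generic* if the numbers $\log\rho_c$, $c\ne*$, are linearly independent over $\mathbb Q$. This holds for almost every $\rho$, and always when there are two cells. The next lemma is a classical type of result on exponential sums (see Avellar and Hale, 1980).

**Lemma 2.** *Every zero of $R$ has real part at most $\kappa$. There is a sequence of nonreal zeros whose real parts tend to $0$. If the design is generic, there is also such a sequence whose real parts tend to $\kappa$.*

**Theorem 3.** *Suppose that Assumptions 1–3 hold and that every $G_c$ is infinitely differentiable. Let $\alpha\ge1$, and suppose that $g\in C^\alpha[0,\bar x]$ has slope bounded below by a positive constant. Let $c$ be a cell with $\gamma_c(0)>0$.*

*If $R$ has a zero that is a positive integer or has real part at least $\alpha$, then $S_c$ is not identified among the specifications with $g\in C^\alpha[0,\bar x]$.*

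*In particular, for a generic design and $\alpha\ne\kappa$, the curve $S_c$ is identified if and only if $\alpha>\kappa$ and Assumption 4 holds.*

The proofs are in Supplementary Section S4. A failure of Assumption 4 cannot be repaired by any finite amount of smoothness.

## 4 Estimation and Asymptotics

### 4.1 Class of Models

We observe $n$ independent subjects in each cell. Fix ratios $\rho$ satisfying Assumption 4, a smoothness $\alpha\ge1$ with $\alpha>\kappa$, and constants $b\in(0,1)$ and $B>1$. Let $\mathcal P$ be the class of specifications that have initial ratios $\rho$ and satisfy Assumptions 1–3 together with the following bounds.

**Assumption 5 (Regularity).** We have $\bar x\le b$ and $\|g\|_\alpha\le B$ on $[0,b]$. On $[0,\tau]$,

$$\|f_c\|_\alpha\le B,\qquad \|G_c\|_{\alpha+1}\le B,\qquad f_c\ge1/B,\qquad G_*(t)-G_c(t)\ge t/B\quad(c\ne*).$$

### 4.2 Estimation

Let $\widehat F_c$ and $\widehat G_c$ be the empirical versions of $F_c$ and $G_c$, with $\widehat G_c$ truncated at $b$. Divide $[0,\tau]$ into $\lceil(n/\log n)^{1/(2\alpha+1)}\rceil$ equal bins. Let $\widehat f_c$ be the orthogonal projection of $d\widehat F_c$ onto the piecewise polynomials of degree $\ell$, truncated to $[1/B,B]$.

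We take $\widehat g$ to be a measurable minimizer of

$$\mathcal L(h)=\sup_{0\le t\le\tau}\Big|\sum_c\sigma_c\big[h\{\widehat G_c(t)\}+\log\widehat f_c(t)\big]\Big| \tag{4}$$

over the nondecreasing functions $h$ on $[0,b]$ with $h(0)=0$ and $\|h\|_\alpha\le B$. This minimizes a convex continuous function over a compact convex set. Extend $\widehat g$ as a constant beyond $b$, put $\widehat\Psi(x)=\int_0^xe^{\widehat g}$, and define

$$\widehat S_c(t)=1-\widehat\Psi^{-1}\Big(\int_0^te^{\widehat g(\widehat G_c)}\,d\widehat F_c\Big).$$

The procedure does not use $\rho$, $\kappa$ or the identity of the leading cell.

### 4.3 Asymptotic Properties

**Theorem 4.** *There is a constant $K$ such that, for all $n\ge2$,*

$$\sup_{\mathcal P}\mathbb E\Big[\sup_{[0,\bar x]}|\widehat g-g|+\max_c\sup_{[0,\tau]}|\widehat S_c-S_c|\Big]\le K\Big(\frac{\log n}{n}\Big)^{\frac{\alpha-\kappa}{2\alpha+1}}(\log n)^{\mathbb I(\kappa=0)}.$$

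For a cell $c$, let $\mathcal R_n=\inf_{\tilde S}\sup_{\mathcal P}\mathbb E\sup_{[0,\tau]}|\tilde S-S_c|$, where the infimum is over all estimators.

**Theorem 5.** *Let $B$ be sufficiently large. For every zero $s\ne0$ of $R$ with $\operatorname{Re}s>-1/2$, there is $K_s>0$ such that, for large $n$,*

$$\mathcal R_n\ge K_s\,n^{-(\alpha-\operatorname{Re}s)/(2\alpha+1)}.$$

*Consequently, root-$n$ estimation over $\mathcal P$ is impossible for every design. For a generic design,*

$$\mathcal R_n=n^{-(\alpha-\kappa)/(2\alpha+1)+o(1)}.$$

The proofs are in Supplementary Sections S5 and S6. With a valid instrument, the exponent is $\alpha/(2\alpha+1)$. In a generic iDID design, allowing a direct effect costs exactly $\kappa/(2\alpha+1)$ in the exponent. Both exponents tend to $1/2$ as the smoothness grows. As in mixed proportional hazards models (Ishwaran, 1996; Horowitz, 1999), the rate is limited by the information in very short durations.

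## 5 Examples

### 5.1 Instruments for Censoring

Table 1 applies the theory to four iDID designs. All entries follow by calculation from (1), and the statements of non-identification refer to the setting of Theorem 3.

**Table 1.** Four iDID designs, described by their relative initial exit rates.

| $(k_{00},k_{01},k_{10},k_{11})$ | Relevant property | Identified | Minimax exponent |
|---|---|---|---|
| $(2,3,5,11)$ | generic, $\kappa\approx0.92$ | for all $\alpha\ge1$ | $(\alpha-\kappa)/(2\alpha+1)$ |
| $(2,1,1,4)$ | $\kappa=1$, zero at $1+i\pi/\log2$ | if and only if $\alpha>1$ | $(\alpha-1)/(2\alpha+1)$ |
| $(1,2,3,4)$ | $R(1)=0$ | for no $\alpha$ | none |
| $(1,4,7,8)$ | $R(1)\ne0$, $R(2)=0$ | for no $\alpha$ | none |

In the second row, $R(s)=(1-2^{-s})(1+2^{1-s})$, so Theorems 4 and 5 agree up to a logarithmic factor. In the last row, the instrument changes the trend in exit rates, yet identification fails because $1^2+8^2=4^2+7^2$.

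### 5.2 Time-Varying Hazard Ratios

A hazard ratio may move toward one because a treatment effect wanes, or because frail subjects are removed at different speeds in the two arms (Hernán, 2010). To separate these explanations, consider uncensored data with conditional hazard

$$V\lambda_0(t)\exp\{\beta(t)'W\}.$$

Here $\lambda_0>0$ and $\beta$ are unknown continuous functions. The frailty $V>0$ is independent of $W$, has mean one, and has finite moments of all orders.

**Corollary 2.** *The law of $V$, and the functions $\lambda_0$ and $\beta$ on $[0,\tau]$, are identified in each of the following cases.*

*(i) $W$ is scalar and takes three values, and $\beta(0)\ne0$.*

*(ii) $W$ takes all four values in $\{0,1\}^2$, and both components of $\beta(0)$ are nonzero.*

The proof is in Supplementary Section S7. Three is the smallest possible number of values. With two values, Lemma 1 shows that every frailty law fits the data, in agreement with McCall (1996).

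## 6 Discussion

The iDID contrast identifies a survival curve under dependent censoring without a parametric copula, a parametric margin or a continuous covariate. Its limits are set by the exponential sum $R$, which is computed from the initial exit rates. For generic designs, the zeros of $R$ determine whether the curve is identified and how accurately it can be estimated.

Several questions remain. For nongeneric designs, Theorems 4 and 5 may give different exponents, and identification at $\alpha\le\kappa$ is not fully resolved. Our non-identification results and lower bounds range over Archimedean generators, and we have not proved them within the smaller class of Laplace transforms. Generators with infinite slope at zero, such as Gumbel's, lie outside the model. Finally, we have used a single contrast. Designs that supply several contrasts may permit faster rates.

## References

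Abbring, J. H. and van den Berg, G. J. (2003). The identifiability of the mixed proportional hazards competing risks model. *J. R. Stat. Soc. B* 65, 701–710.

Avellar, C. E. and Hale, J. K. (1980). On the zeros of exponential polynomials. *J. Math. Anal. Appl.* 73, 434–452.

Czado, C. and Van Keilegom, I. (2023). Dependent censoring based on parametric copulas. *Biometrika* 110, 721–738.

Deresa, N. W. and Van Keilegom, I. (2024). Copula based Cox proportional hazards models for dependent censoring. *J. Amer. Statist. Assoc.* 119, 1044–1054.

D'Haultfœuille, X. and Février, P. (2015). Identification of nonseparable triangular models with discrete instruments. *Econometrica* 83, 1199–1210.

Elbers, C. and Ridder, G. (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. *Rev. Econ. Stud.* 49, 403–409.

Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge University Press.

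Guerre, E., Perrigne, I. and Vuong, Q. (2009). Nonparametric identification of risk aversion in first-price auctions under exclusion restrictions. *Econometrica* 77, 1193–1227.

Heckman, J. J. and Honoré, B. E. (1989). The identifiability of the competing risks model. *Biometrika* 76, 325–330.

Hernán, M. A. (2010). The hazards of hazard ratios. *Epidemiology* 21, 13–15.

Hiabu, M., Lo, S. M. S. and Wilke, R. A. (2025). Identifiability and estimation of the competing risks model under exclusion restrictions. *Statistica Neerlandica* 79.

Honoré, B. E. and Lleras-Muney, A. (2006). Bounds in competing risks models and the war on cancer. *Econometrica* 74, 1675–1698.

Horowitz, J. L. (1999). Semiparametric estimation of a proportional hazard model with unobserved heterogeneity. *Econometrica* 67, 1001–1028.

Ishwaran, H. (1996). Uniform rates of estimation in the semiparametric Weibull mixture model. *Ann. Statist.* 24, 1572–1585.

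Kuczma, M., Choczewski, B. and Ger, R. (1990). *Iterative Functional Equations.* Cambridge University Press.

Kundu, R., Flory, J., Hennessy, S. and Ertefaie, A. (2026). Optimal treatment policy estimation for recurrent events with a competing terminal event: an instrumented difference-in-differences approach. arXiv:2606.04134.

McCall, B. P. (1996). The identifiability of the mixed proportional hazards model with time-varying coefficients. *Econometric Theory* 12, 733–738.

Nelsen, R. B. (2006). *An Introduction to Copulas*, 2nd ed. Springer.

Peterson, A. V. (1976). Bounds for a joint distribution function with fixed sub-distribution functions. *Proc. Natl. Acad. Sci.* 73, 11–13.

Rivest, L.-P. and Wells, M. T. (2001). A martingale approach to the copula-graphic estimator for the survival function under dependent censoring. *J. Multivariate Anal.* 79, 138–155.

Sternberg, S. (1957). Local contractions and a theorem of Poincaré. *Amer. J. Math.* 79, 809–824.

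Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. *Econometrica* 83, 1185–1197.

Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. *Proc. Natl. Acad. Sci.* 72, 20–22.

Wang, A., Chandra, K., Xu, R. and Sun, J. (2015). The identifiability of dependent competing risks models induced by bivariate frailty models. *Scand. J. Statist.* 42, 427–437.

Westling, T., Luedtke, A., Gilbert, P. B. and Carone, M. (2024). Inference for treatment-specific survival curves using machine learning. *J. Amer. Statist. Assoc.* 119, 1541–1553.

Ye, T., Ertefaie, A., Flory, J., Hennessy, S. and Small, D. S. (2023). Instrumented difference-in-differences. *Biometrics* 79, 569–581.

Zheng, M. and Klein, J. P. (1995). Estimates of marginal survival for dependent competing risks based on an assumed copula. *Biometrika* 82, 127–138.

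# Supplementary Materials

Throughout, $K$ denotes a finite constant that may change from line to line, and $J_c=1-S_c\le G_c$. Under Assumption 3, define on $[0,\bar x]$

$$m_c=G_c\circ G_*^{-1},\qquad \mathcal Du=u+\sum_{c\ne*}\sigma_c\,u\circ m_c,\qquad A=\sum_{c\ne*}|\sigma_c| .$$

For $c\ne*$, the ratio $m_c(x)/x$ extends continuously to $x=0$ with value $\rho_c$, and it is everywhere less than one. Hence there is $q<1$ with

$$m_c(x)\le qx\qquad(c\ne*,\ 0\le x\le\bar x). \tag{S1}$$

We also use the following elementary bound on a bounded interval starting at zero:

$$|v^{(i)}(x)|\le\eta\,x^{\alpha-i}\ \text{ for }x>0\text{ and }0\le i\le\ell+1\quad\Longrightarrow\quad\|v\|_\alpha\le K\eta. \tag{S2}$$

To bound $|v^{(\ell)}(y)-v^{(\ell)}(x)|$ for $x<y$, use the case $i=\ell$ if $y-x\ge x$, and the case $i=\ell+1$ otherwise.

## S1 Proof of Lemma 1

Write $H(t,s)=\varphi\{\Lambda_c(t)+\Gamma_c(s)\}$. Since $1-G_c(t)=H(t,t)$, we have $\Psi(G_c)=\Lambda_c+\Gamma_c$. The increment $F_c(t+h)-F_c(t)$ lies between

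$$H(t,t+h)-H(t+h,t+h)\qquad\text{and}\qquad H(t,t)-H(t+h,t).$$

Because $\varphi'(v)=-\exp[-g\{\Psi^{-1}(v)\}]$ is continuous, both bounds equal $h\lambda_c(t)e^{-g\{G_c(t)\}}+o(h)$, uniformly in $t$. This gives the formula for $f_c$. The formula for $S_c$ follows from $S_c=\varphi(\Lambda_c)$.

For the converse, the proposed hazards satisfy

$$\tilde\Lambda_c+\tilde\Gamma_c=\int e^{\tilde g(G_c)}\,dG_c=\tilde\Psi(G_c).$$

The new specification therefore has the same $G_c$. By (2), it also has the same $f_c$. Taking logarithms in (2) proves the equivalence with (3). ∎

We record a consequence for later use. Suppose a second specification has $\tilde g=g+u$ on $[0,\bar x]$, the same $G_c$, and event subdensity $\tilde f_c=f_ce^{-d}$. Since $\Psi(J_c)=\Lambda_c$, the substitution $x=J_c(v)$ gives $\tilde\Psi\{J_c(t)\}=\int_0^te^{u(J_c)}\,d\Lambda_c$. Applying (2) to the second specification, we obtain

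$$\tilde\Psi\{\tilde J_c(t)\}-\tilde\Psi\{J_c(t)\}=\int_0^t\big\{e^{u(G_c)-d}-e^{u(J_c)}\big\}\,d\Lambda_c. \tag{S3}$$

## S2 Proof of Theorem 1

**Proof of (i).** Let $u=\tilde g-g$ be the difference between two solutions of (3). Then $u(0)=0$ and $u(G_0)=u(G_1)$.

Take a component of $\{t:G_0(t)\ne G_1(t)\}$ with endpoints $t_1<t_2$. We have $G_0(t_1)=G_1(t_1)$, and we may suppose that $G_1>G_0$ on the component. Put $x_i=G_1(t_i)$. The map $m=G_0\circ G_1^{-1}$ satisfies $x_1<m(x)<x$ on $(x_1,x_2)$, so its iterates decrease to $x_1$. Since $u\circ m=u$ and $u$ is continuous, $u$ is constant on $(x_1,x_2)$.

The function $\max(G_0,G_1)$ is a homeomorphism from $[0,\tau]$ onto $[0,\bar x]$. The intervals $(x_1,x_2)$ therefore have dense union. Thus the continuous function $u'$ vanishes on a dense set, and $u=0$. Formula (2) now identifies the survival curve.

**Proof of (ii).** Suppose that $G_0=G_1$ on $[t_1,t_2]$, and fix $t_0\in(t_1,t_2)$. Since $\Gamma_0(t_0)>0$, we have $J_0(t_0)<G_0(t_0)$. Choose a nonzero smooth function $u\ge0$ supported in

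$$\big(\max\{G_0(t_1),J_0(t_0)\},\ G_0(t_0)\big).$$

Then $u(G_0)=u(G_1)$ on $[0,\tau]$. For small $\eta>0$, the function $g+\eta u$ belongs to $\mathcal G$ and solves (3). By Lemma 1, it yields a specification with the same observed law. In (S3) we have $d=0$ and $u(J_0)=0$ on $[0,t_0]$, so the right side is positive at $t_0$. Hence $\tilde J_0(t_0)>J_0(t_0)$. ∎

## S3 Proofs of Theorem 2 and Corollary 1

Let $u\in C^\alpha[0,\bar x]$ be the difference between two solutions of (3), so that $u(0)=0$ and $\mathcal Du=0$.

**Part 1: the Taylor polynomial vanishes.** Suppose that the first nonzero Taylor coefficient of $u$ at zero is $u_j$, with $1\le j\le\ell$. Since $m_c(x)=\rho_cx+o(x)$,

$$0=\mathcal Du(x)=u_jR(j)\,x^j+o(x^j).$$

This contradicts Assumption 4. Hence $u(x)=O(x^\alpha)$.

**Part 2: $u$ vanishes near zero.** Because $\alpha>\kappa$, there are $x_0>0$ and $\theta<1$ such that

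$$\sum_{c\ne*}|\sigma_c|\{m_c(x)/x\}^\alpha\le\theta\qquad(0<x\le x_0).$$

The number $M=\sup_{0<x\le x_0}|u(x)|/x^\alpha$ is finite by Part 1. The equation $\mathcal Du=0$ gives $M\le\theta M$, so $M=0$.

**Part 3: propagation.** If $u$ vanishes on $[0,y]$, then (S1) and $\mathcal Du=0$ show that it vanishes on $[0,\min(y/q,\bar x)]$. Hence $u=0$ on $[0,\bar x]$. Lemma 1 then identifies $\lambda_c$, $\gamma_c$ and $S_c$. This proves Theorem 2. ∎

For Corollary 1, the moment condition makes $\varphi$ continuously differentiable $r+1$ times on $[0,\infty)$, with $\varphi'<0$. Thus

$$g(x)=-\log\big[-\varphi'\{\varphi^{-1}(1-x)\}\big]$$

belongs to $C^r[0,\bar x]$. Since $k_c$ has a unique maximum, Assumption 3 holds on some shorter interval $[0,\tau']$. Theorem 2 with $\alpha=r$ identifies $g$, and hence $\varphi$, near zero. A Laplace transform is analytic on $(0,\infty)$, so this determines $\varphi$ and the law of $V$. Lemma 1 gives the remaining quantities on $[0,\tau]$. ∎

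## S4 Proofs of Lemma 2 and Theorem 3

If $\operatorname{Re}s>\kappa$, then $|R(s)-1|<1$ by (1). This proves the first claim of Lemma 2.

By simultaneous Diophantine approximation, there are $\omega_j\to\infty$ with $\rho_c^{i\omega_j}\to1$ for every $c$. Then $R(\cdot+i\omega_j)\to R$ locally uniformly. The limit is nonconstant and vanishes at $0$, so Hurwitz's theorem gives the second claim.

For a generic design, Kronecker's theorem gives $\omega_j\to\infty$ with $\rho_c^{i\omega_j}\to-\operatorname{sign}(\sigma_c)$ for every $c\ne*$. The limit of $R(s+i\omega_j)$ is now $1-\sum_{c\ne*}|\sigma_c|\rho_c^{\,s}$, which vanishes at $\kappa$. Hurwitz's theorem gives the third claim. ∎

To prove Theorem 3, we construct a formal solution of $\mathcal Du=0$ and correct it by a convergent series. This is the classical method for equations near a contracting fixed point (Sternberg, 1957; Kuczma, Choczewski and Ger, 1990).

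Let $s$ be the given zero. By Lemma 2, only finitely many of $s,s+1,s+2,\dots$ are zeros. Replacing $s$ by the last of them, we may assume that $R(s+j)\ne0$ for every integer $j\ge1$. The new $s$ is still a positive integer or still has real part at least $\alpha$.

**Part 1: an approximate solution.** Put $r=\lceil\alpha\rceil$, and let $M>r+\kappa$ be an integer to be chosen below. Each $m_c(x)/x$ is smooth and positive. Therefore

$$\mathcal D(x^{s+j})=x^{s+j}h_j(x),$$

where $h_j$ is smooth and $h_j(0)=R(s+j)$. Since $h_0(0)=0$ and $h_j(0)\ne0$ for $j\ge1$, we can choose recursively the coefficients of a polynomial $P$ with $P(0)=1$ such that

$$d:=\mathcal D(x^sP)=x^{s+M}h(x)$$

for a smooth function $h$. In particular, $|d^{(i)}(x)|\le Kx^{M-r}$ for $i\le r$, and $|d(x)|\le Kx^M$.

**Part 2: correction.** Write $\mathcal D=I-\mathcal T$, where $\mathcal Tw=-\sum_{c\ne*}\sigma_c\,w\circ m_c$. The function $\mathcal T^jd$ is a linear combination of terms $d\circ\mu$, where $\mu$ is a composition of $j$ of the maps $m_c$. The absolute values of the coefficients sum to $A^j$.

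By (S1), $\mu(x)\le q^jx$. Composition with each $m_c$ is a bounded linear operator on the space of $r$ times continuously differentiable functions. Hence the derivatives of $\mu$ up to order $r$ are bounded by $KK_0^j$, for some $K_0\ge1$ that does not depend on $M$. By the chain rule,

$$\max_{i\le r}\|(\mathcal T^jd)^{(i)}\|_\infty\le K\big(AK_0^rq^{M-r}\big)^j,\qquad |\mathcal T^jd(x)|\le K(Aq^M)^jx^M .$$

Choose $M$ so large that $AK_0^rq^{M-r}<1$. Then $w=-\sum_{j\ge0}\mathcal T^jd$ has $r$ continuous derivatives, satisfies $w(x)=O(x^M)$, and solves $\mathcal Dw=-d$. The function $u=x^sP+w$ therefore satisfies

$$\mathcal Du=0,\qquad u(x)=x^s\{1+o(1)\}\quad(x\to0).$$

It belongs to $C^\alpha$. This is clear when $s$ is a positive integer, and it follows from (S2) when $\operatorname{Re}s\ge\alpha$.

**Part 3: the survival curve changes.** For small real $\eta$, the function $g+\eta\operatorname{Re}u$ is increasing on $[0,\bar x]$, because $u$ is Lipschitz. Extend it as a constant beyond $\bar x$. It solves (3), so Lemma 1 provides a specification with the same observed law.

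The derivative of the right side of (S3) at $\eta=0$ is

$$\int_0^t\operatorname{Re}\{u(G_c)-u(J_c)\}\,d\Lambda_c. \tag{S4}$$

As $v\to0$,

$$u\{G_c(v)\}-u\{J_c(v)\}=\{k_c^{\,s}-\lambda_c(0)^s\}\,v^s+o(v^{\operatorname{Re}s}).$$

The coefficient is nonzero because $k_c=\lambda_c(0)+\gamma_c(0)>\lambda_c(0)$ and $\operatorname{Re}s>0$. If $s$ is real, the coefficient is real. Otherwise the argument of $v^s$ takes every value as $v\to0$. In both cases the integrand of (S4) is not identically zero, so (S4) is nonzero for some $t$. For this $t$ and small $\eta\ne0$, we obtain $\tilde S_c(t)\ne S_c(t)$.

The last statement of the theorem follows from Theorem 2 and Lemma 2. ∎

## S5 Proof of Theorem 4

Define the increasing concave function

$$\omega(\delta)=\begin{cases}\delta^{1-\kappa/\alpha},&\kappa>0,\\ \delta\log(e+1/\delta),&\kappa=0.\end{cases}$$

**Lemma S1.** *Uniformly over $\mathcal P$, the conditions $u(0)=0$, $\|u\|_\alpha\le2B$ and $\|\mathcal Du\|_\infty\le\delta$ imply $\sup_{[0,\bar x]}|u|\le K\omega(\delta)$.*

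*Proof.* By Assumption 5, $1/B\le G_c'\le B$, and the maps $m_c$ are uniformly bounded in $C^{\alpha+1}$. For $c\ne*$, with $q=1-B^{-2}$,

$$B^{-2}x\le m_c(x)\le qx,\qquad m_c(x)\le\rho_cx(1+Kx). \tag{S5}$$

Put $\varepsilon=\delta^{1/\alpha}$. We may assume that $0<\varepsilon\le\tau/B\le\bar x$. Larger $\delta$ is covered by $|u|\le2B$, and $\delta=0$ follows by taking a limit.

**Part 1: short durations.** Let $d=\mathcal Du$, so that $\|d\|_\alpha\le K$. Write $d_j$ and $u_j$ for the Taylor coefficients of $d$ and $u$ at zero. The Taylor polynomial of $d$ of degree $\ell$ is bounded on $[0,\varepsilon]$ by $\delta+K\varepsilon^\alpha\le K\delta$. Equivalence of norms on polynomials of degree $\ell$ gives $|d_j|\le K\delta\varepsilon^{-j}$.

By the chain rule,

$$d_j=R(j)u_j+\sum_{1\le i<j}b_{ij}u_i,\qquad1\le j\le\ell,$$

with bounded coefficients $b_{ij}$. Assumption 4 and induction yield $|u_j|\le K\delta\varepsilon^{-j}$. Therefore $|u|\le K\delta$ on $[0,\varepsilon]$.

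**Part 2: growth.** The function $M(x)=\sup_{[0,x]}|u|$ satisfies

$$M(x)\le\delta+\sum_{c\ne*}|\sigma_c|\,M\{m_c(x)\}.$$

If $\kappa=0$, then $A=1$ and $M(x)\le\delta+M(qx)$. After $O\{\log(e+1/\delta)\}$ iterations we reach $[0,\varepsilon]$, which proves the claim in this case.

If $\kappa>0$, then $A>1$. The function $\tilde M=M+\delta/(A-1)$ satisfies $\tilde M\le\sum_{c\ne*}|\sigma_c|\,\tilde M\circ m_c$. Define

$$H(y)=\sup\big\{\tilde M(x)/x^\kappa:\ B^{-2}\varepsilon\le x\le\max(y,\varepsilon)\big\}.$$

Part 1 gives $H(y)\le K\delta\varepsilon^{-\kappa}$ for $y\le\varepsilon$. For $\varepsilon<x\le y$, (S5) and (1) give

$$\frac{\tilde M(x)}{x^\kappa}\le H(qy)\sum_{c\ne*}|\sigma_c|\Big\{\frac{m_c(x)}x\Big\}^\kappa\le(1+Ky)^\kappa H(qy).$$

Hence $H(y)\le(1+Ky)^\kappa H(qy)$. The product $\prod_{i\ge0}(1+Kq^i)^\kappa$ is finite, so iteration gives

$$M(\bar x)\le H(\bar x)\le K\delta\varepsilon^{-\kappa}=K\omega(\delta).\qquad∎$$

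We now prove the theorem. Let

$$\delta_n=\max_c\big\{\|\widehat f_c-f_c\|_\infty+\|\widehat F_c-F_c\|_\infty+\|\widehat G_c-G_c\|_\infty\big\}.$$

For bin width $h$, the projection estimator has bias $O(h^\alpha)$. Bernstein's inequality, applied to its $O(1/h)$ coefficients, bounds the expected uniform stochastic error by $K\{\log n/(nh)\}^{1/2}$ (see Giné and Nickl, 2016, Chapter 5). The empirical distribution functions have expected uniform error $O(n^{-1/2})$, and truncation does not increase any of these errors. Thus

$$\sup_{\mathcal P}\mathbb E\,\delta_n\le K(\log n/n)^{\alpha/(2\alpha+1)}. \tag{S6}$$

Every feasible function $v$ in (4) is $B$-Lipschitz. By (3),

$$\big|\mathcal L(v)-\|\mathcal D(v-g)\|_\infty\big|\le K\delta_n .$$

Since $g$ is feasible, $\mathcal L(\widehat g)\le\mathcal L(g)\le K\delta_n$. It follows that $\|\mathcal D(\widehat g-g)\|_\infty\le K\delta_n$, and Lemma S1 gives

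$$\sup_{[0,\bar x]}|\widehat g-g|\le K\omega(\delta_n).$$

Write $\widehat\Lambda_c(t)=\int_0^te^{\widehat g(\widehat G_c)}\,d\widehat F_c$. Then

$$|\widehat\Lambda_c(t)-\Lambda_c(t)|\le\big\|e^{\widehat g(\widehat G_c)}-e^{g(G_c)}\big\|_\infty+\Big|\int_0^te^{g(G_c)}\,d(\widehat F_c-F_c)\Big|\le K\omega(\delta_n).$$

The last step uses integration by parts and the bound $\delta_n\le K\omega(\delta_n)$, which holds because $\delta_n$ is bounded. Since $\widehat\Psi'\ge1$ and $J_c\le\bar x$,

$$|\widehat S_c-S_c|\le|\widehat\Lambda_c-\widehat\Psi(J_c)|\le|\widehat\Lambda_c-\Lambda_c|+|\Psi(J_c)-\widehat\Psi(J_c)|\le K\omega(\delta_n).$$

Jensen's inequality and (S6) complete the proof. ∎

## S6 Proof of Theorem 5

We construct two specifications whose observed laws differ only at very short durations.

**Part 1: the baseline.** Put $k_c=\rho_cb/\tau$ and $\lambda=\min_ck_c/2$. Let

$$G_c(t)=k_ct,\qquad f_c(t)=\lambda(1-k_ct),\qquad g(x)=-\log(1-x).$$

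The censoring subdensities $k_c-f_c$ are at least $\lambda$. By Lemma 1, this defines a specification with $\lambda_c\equiv\lambda$ and $J_c(t)=1-e^{-\lambda t}$. It satisfies Assumptions 1–3. For large $B$, it satisfies the bounds involving $B$ in Assumption 5 with strict slack.

**Part 2: the alternative.** Let $\chi$ be a smooth function with values in $[0,1]$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. For a small constant $\eta>0$ and a complex number $\zeta$ with $|\zeta|=1$, define

$$\varepsilon=n^{-1/(2\alpha+1)},\qquad a=\eta\,\varepsilon^{\alpha-\operatorname{Re}s},\qquad u(x)=a\,\chi(x/\varepsilon)\operatorname{Re}(\zeta x^s).$$

We have $\operatorname{Re}s\le\kappa<\alpha$, and $u$ vanishes below $\varepsilon/2$. Hence $|u^{(i)}(x)|\le K\eta x^{\alpha-i}$ for $i\le\ell+1$, and (S2) gives $\|u\|_\alpha\le K\eta$. For small $\eta$, the function $\tilde g=g+u$ is therefore increasing on $[0,b]$. Extend it as a constant beyond $b$.

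Let $d(t)=\sum_c\sigma_cu(k_ct)$. For $t\ge\varepsilon/\min_ck_c$,

$$d(t)=a\operatorname{Re}\{\zeta(k_*t)^sR(s)\}=0.$$

Moreover, $\|d\|_\infty\le K\eta\varepsilon^\alpha$ and $\|d\|_\alpha\le K\eta$.

Keep every $G_c$, set $\tilde f_*=f_*e^{-d}$, and leave the other $f_c$ unchanged. Then $\tilde g$ solves (3) for the new observed law. For small $\eta$, the censoring subdensities remain positive. The construction in Lemma 1 thus gives a second specification in $\mathcal P$.

**Part 3: the laws are close.** Only cell $*$ has changed. Its baseline event and censoring subdensities are bounded away from zero, and its probability of remaining at risk at $\tau$ is unchanged. The chi-square divergence for one observation is therefore at most

$$K\int_0^\tau d^2\le K\eta^2\varepsilon^{2\alpha+1}=K\eta^2/n.$$

For small $\eta$, the total variation distance between the laws of the two full samples is at most $1/2$.

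**Part 4: the targets are separated.** For the target cell $c$, define

$$I(t)=\int_0^t\big\{(k_cv)^s-(1-e^{-\lambda v})^s\big\}\,dv.$$

The ratio $k_cv/(1-e^{-\lambda v})$ is continuous and nonconstant, and $s\ne0$. The integrand is therefore not identically zero. Choose $t_0\in(0,\tau]$ with $I(t_0)\ne0$, and choose $\zeta$ so that $\zeta I(t_0)=|I(t_0)|$.

Now expand the exponentials in (S3). The function $u$ is bounded and satisfies $|u(x)|\le ax^{\operatorname{Re}s}$. Since $\operatorname{Re}s>-1/2$, the quadratic terms in $u$ integrate to $O(a^2)$. The term $d$, present only if $c=*$, contributes $O(\varepsilon^{\alpha+1})=o(a)$. Dominated convergence in the linear terms gives

$$\tilde\Psi\{\tilde J_c(t_0)\}-\tilde\Psi\{J_c(t_0)\}=a\lambda|I(t_0)|+o(a).$$

Since $\tilde\Psi'$ is bounded on $[0,b]$, we obtain $|\tilde S_c(t_0)-S_c(t_0)|\ge a/K$ for large $n$.

Two laws at total variation distance at most $1/2$ force every estimator to have expected error at least a quarter of the separation under one of them. Hence

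$$\mathcal R_n\ge K_s\,n^{-(\alpha-\operatorname{Re}s)/(2\alpha+1)}.$$

By Lemma 2, every design has nonreal zeros with real parts arbitrarily close to $0$. Since $\alpha/(2\alpha+1)<1/2$, this excludes the root-$n$ rate. A generic design has nonreal zeros with real parts arbitrarily close to $\kappa$. Together with Theorem 4, this gives the stated exponent. ∎

## S7 Proof of Corollary 2

Take the values of $W$ as the cells, with $\gamma_c=0$. Then $k_w=\lambda_0(0)e^{\beta(0)'w}$, which has a unique maximum in both cases.

In case (i), let the values be $w_1<w_2<w_3$, and take

$$\sigma=(w_3-w_2,\ w_1-w_3,\ w_2-w_1).$$

These weights annihilate every affine function of $w$, so Assumption 2 holds. For each integer $j\ge1$, the function $w\mapsto e^{j\beta(0)w}$ is strictly convex. Hence $\sum_i\sigma_ie^{j\beta(0)w_i}>0$, which is Assumption 4.

In case (ii), take the iDID weights. Assumption 2 holds by additivity of the log hazard. Moreover, $R(j)$ is a nonzero multiple of

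$$\big(e^{j\beta_1(0)}-1\big)\big(e^{j\beta_2(0)}-1\big)\ne0 .$$

In both cases, Corollary 1 identifies the law of $V$ and every $\lambda_w(t)$. The relation $\log\lambda_w(t)=\log\lambda_0(t)+\beta(t)'w$ then determines $\lambda_0$ and $\beta$. ∎
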